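\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{AEM}{Theorem AEM}
\newtheorem*{KM}{Theorem KM}
\newtheorem*{PR}{Lemma PR (Pl\"unnecke--Ruzsa)}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\bf Minimal gaps of dilated integer sequences:\\ growth, doubling and the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(a_n)$ be a sequence of distinct positive integers. Let $C_N$ be the number of positive differences among its first $N$ terms, and let $\delta_N(\alpha)$ be the minimal gap between $a_1\alpha,\dots,a_N\alpha$ modulo one. It is known that, for almost all $\alpha$, we have $\delta_N(\alpha)\le 1/C_N$ infinitely often. Hauke-Treuer and Munsch asked whether the additive structure of difference sets can be used to improve this. We show that it can, and we determine the optimal improvement at every rate of growth from $N^{2+\ve}$ upwards by means of a series test. The extremal sequences are strictly increasing. We also show that, however fast a sequence grows, the loss against the first moment prediction is at most of order $\log(K_N\log N)$, where $K_N$ is the largest doubling constant of its initial segments.
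\end{abstract}

{\footnotesize
\noindent\emph{Key words and phrases}: minimal gaps, difference sets, $\limsup$ sets, Duffin--Schaeffer conjecture.

\noindent\emph{Mathematics Subject Classification 2020}: Primary 11J83; Secondary 11J71, 11B30.}

\section{Introduction}

The minimal gap is one of the most basic local statistics of a sequence on the circle. For dilated integer sequences its metric theory was initiated by Rudnick \cite{Rudnick}, who gave bounds in terms of additive energy. Aistleitner, El-Baz $\&$ Munsch \cite{AEM} then showed that the governing quantity is the size of the difference set. Their general bounds treat the differences as an arbitrary list of distinct integers. The goal of this paper is to find out exactly how much is gained from the fact that they are differences.

\subsection{Background and Motivation}

Throughout, $\cA=(a_n)_{n\in\N}$ is a sequence of distinct positive integers, $\lambda$ is Lebesgue measure and $\|\cdot\|$ is the distance to the nearest integer. We write $\ln$ for the natural logarithm and $\log x:=\max\{1,\ln x\}$. For $N\ge2$, let
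$$
D_N:=\{|a_n-a_m|:1\le m<n\le N\}\,,\qquad C_N:=\#D_N\,,\qquad
\delta_N(\alpha):=\min_{d\in D_N}\|d\alpha\|\,.
$$
Thus $\delta_N(\alpha)$ is the minimal gap between the points $a_1\alpha,\dots,a_N\alpha$ modulo one, and
$$
N-1\le C_N\le N^2/2\,.
$$
Given a non-decreasing function $f:\N\to(0,\infty)$, consider the $\limsup$ set
$$
W(\cA,f):=\Big\{\alpha\in[0,1]:\ \delta_N(\alpha)<\frac{1}{C_N\,f(N)}\ \text{ for infinitely many }N\Big\}\,.
$$
The convergence Borel--Cantelli Lemma shows that $\lambda(W(\cA,f))=0$ whenever
\begin{equation}\label{first}
\sum_{N=1}^\infty\frac{1}{Nf(N)}<\infty\,.
\end{equation}
If the events $\|d\alpha\|<\eta$ behaved independently for distinct $d$, then the divergence of this sum would give full measure. In particular, we could take $f(N)=\log N\log\log N$. The best general statement to date only allows constant $f$.

\begin{AEM}[{\cite[Theorem 1]{AEM}}]
For every sequence of distinct positive integers and almost all $\alpha$, we have that $\delta_N(\alpha)\le 1/C_N$ for infinitely many $N$.
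\end{AEM}

The proof does not use the additive structure of $D_N$. Indeed, Hauke-Treuer $\&$ Munsch \cite[Theorem~1]{HM} showed that
$$
\liminf_{n\to\infty}\,n\,\|d_n\alpha\|=0\qquad\text{for almost all }\alpha
$$
for every sequence $(d_n)$ of distinct integers. They also showed that, in this generality, the factor $n$ cannot be replaced by $nf(n)$ for any $f$ tending to infinity. The obstruction is of the kind discovered by Duffin $\&$ Schaeffer \cite{DS}.

\medskip

\noindent{\em Example.} Let $M=V!$ and $d_v=M/v$ for $1\le v\le V$, and let $0<\eta<1/2$. The measures of the sets $\{\alpha\in[0,1]:\|d_v\alpha\|<\eta/v\}$ add up to about $2\eta\log V$. However, all of these sets lie inside $\{\alpha\in[0,1]:\|M\alpha\|<\eta\}$, which has measure $2\eta$.

\medskip

The set in this example has a lot of multiplicative structure, whereas a difference set has additive structure. The sum--product phenomenon suggests that the two should be hard to reconcile; see \cite{BW,Shkredov} for results in this spirit. Accordingly, it is left open in \cite[\S1.3]{HM} whether the additive structure of a difference set can be used to improve Theorem~AEM.

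\begin{rem}\label{slow}
More is known for slowly growing sequences. The theorem of Koukoulopoulos $\&$ Maynard \cite{KM}, together with the bound $\varphi(d)/d\gg1/\log\log d$, gives full measure if the sum in \eqref{first} still diverges after its terms are divided by $\log\log \max_{n\le N}a_n$; see \cite{AEM} and compare with \cite[Corollary~3]{HM}. This raises a second question, namely whether that factor is really needed for difference sets.
\end{rem}

\begin{rem}
For strictly increasing $(d_n)$, it is shown in \cite[Theorem~2]{HM} that $n$ can be replaced by $n(\log\log n)^2$. This does not apply to minimal gaps, since the differences of an increasing sequence need not appear in increasing order. Also, \cite{AEM} contains an exact test for each individual sequence. It involves the full divisor structure of the sets $D_N$, and so it does not by itself say what holds for all sequences.
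\end{rem}

In short, we answer both questions. Additive structure does improve Theorem~AEM, and the factor in Remark~\ref{slow} is needed for as long as it is smaller than $\log N$.

\subsection{Statement of results}

We begin with an `if and only if' statement for sequences of unrestricted growth.

\begin{theorem}\label{T1}
Let $f:\N\to(0,\infty)$ be non-decreasing. Then $\lambda(W(\cA,f))=1$ for every sequence $\cA$ of distinct positive integers if and only if
\begin{equation}\label{sum1}
\sum_{N=1}^\infty\frac{1}{N\log N\,f(N)}=\infty\,.
\end{equation}
The same is true with `strictly increasing' in place of `distinct'.
\end{theorem}

It turns out that the factor $\log N$ in \eqref{sum1} can be lowered as soon as the sequence has either slow growth or small doubling. For $N\ge2$, let
$$
a_N^*:=\max_{n\le N}a_n\,,\qquad K_N:=\max_{2\le n\le N}\frac{C_n}{n}\,,\qquad
L_\cA(N):=\min\big\{\log\log a_N^*\,,\ \log(K_N\log N)\big\}\,.
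$$
The function $L_\cA$ is non-decreasing. Since $K_N\le N$, we always have that $L_\cA(N)\ll\log N$, with an absolute implied constant.

\begin{theorem}\label{T2}
Let $\cA$ be a sequence of distinct positive integers and let $f:\N\to(0,\infty)$ be non-decreasing. Suppose that
\begin{equation}\label{sum2}
\sum_{N=2}^\infty\frac{1}{N\,L_\cA(N)\,f(N)}=\infty\,.
\end{equation}
Then $\lambda(W(\cA,f))=1$.
\end{theorem}

The first term in the definition of $L_\cA$ recovers Remark~\ref{slow}. It is the second term that is new. In the opposite direction we have the following statement, in which the sequence does not depend on $f$.

\begin{theorem}\label{T3}
Let $L:\N\to[1,\infty)$ be non-decreasing with $L(N)\ll\log N$. Then there is a strictly increasing sequence $\cA$ of positive integers with
\begin{equation}\label{growth}
a_N\ \ll\ N^2\exp\big(\exp L(N)\big)
\end{equation}
such that $\lambda(W(\cA,f))=0$ for every non-decreasing $f:\N\to(0,\infty)$ satisfying
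\begin{equation}\label{sum3}
\sum_{N=1}^\infty\frac{1}{N\,L(N)\,f(N)}<\infty\,.
\end{equation}
\end{theorem}

Together these two theorems give an exact test at every rate of growth from $N^{2+\ve}$ upwards. Theorem~\ref{T1} is the case $L(N)=\log N$ of the following statement, since (B) then concerns all sequences.

\begin{proposition}\label{P1}
Let $L:\N\to[1,\infty)$ and $f:\N\to(0,\infty)$ be non-decreasing, and suppose that $\log\log N\ll L(N)\ll\log N$. Then the following statements are equivalent:
\begin{itemize}
\item[\rm\textbf{(A)}] The sum in \eqref{sum3} diverges.
\item[\rm\textbf{(B)}] $\lambda(W(\cA,f))=1$ for every sequence $\cA$ of distinct positive integers with $L_\cA(N)\ll L(N)$.
\item[\rm\textbf{(C)}] $\lambda(W(\cA,f))=1$ for every strictly increasing sequence $\cA$ of positive integers satisfying \eqref{growth}.
\item[\rm\textbf{(D)}] $\lambda(W(\cA,f))>0$ for every strictly increasing sequence $\cA$ of positive integers satisfying \eqref{growth}.
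\end{itemize}
\end{proposition}

\begin{rem}
Multiplying $f$ by a constant does not affect the convergence of any of these sums. Hence it is immaterial whether $C_N$ counts the positive differences, as here, or all of them.
\end{rem}

\begin{rem}
The sequences constructed for Theorem~\ref{T3} have $C_N\asymp N^2$. We do not know whether the term $\log(K_N\log N)$ in Theorem~\ref{T2} is optimal among sequences of small doubling. Also, we do not consider the separate problem, raised in \cite{AEM,HM}, of bounding $\delta_N(\alpha)$ from above for \emph{all} large $N$.
\end{rem}

\section{Proof of results}

\subsection{Preliminaries}

We will use the resolution of the Duffin--Schaeffer Conjecture in the following form.

\begin{KM}[{\cite[Theorem 1]{KM}}]
Let $\Psi:\N\to[0,\infty)$ satisfy $\sum_{r=1}^\infty\varphi(r)\Psi(r)/r=\infty$. Then, for almost all $\alpha\in[0,1]$, there are infinitely many reduced fractions $b/r$ with $|\alpha-b/r|\le\Psi(r)/r$.
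\end{KM}

We also need a standard inequality for iterated sumsets; see \cite[\S6.5]{TV}. Here $hA$ denotes the $h$-fold sumset of $A$.

\begin{PR}
Let $A\subset\Z$ be finite and non-empty with $\#(A-A)\le K\,\#A$. Then $\#(hA-hA)\le K^{2h}\,\#A$ for every $h\in\N$.
\end{PR}

The additive structure of difference sets enters through the next two lemmas. The first says that a difference set cannot resemble the set in the above example. Its proof combines the counting argument of K\H{o}v\'ari, S\'os $\&$ Tur\'an \cite{KST} with the idea behind Ruzsa's triangle inequality \cite[\S2.3]{TV}.

\begin{lemma}\label{recip}
Let $A\subset\Z$ be a finite set with exactly $C\ge1$ positive differences, and let $M,V\in\N$. Let $S$ be the set of those differences that equal $M/v$ for some integer $1\le v\le V$. Then, for every $\ve>0$,
$$
\#S\ \ll_\ve\ V^{\ve}\,C^{9/10}\,.
$$
\end{lemma}

\begin{proof}
Let $\cS:=\{M/v:v\in\N,\ v\le V\}$. We claim that any $t\neq0$ has at most $\kappa\ll_\ve V^\ve$ representations as a difference of two elements of $\cS$. If there is a representation, then $t/M=p/q$ in lowest terms with $p\ne0$ and $1\le q\le V^2$. The equation $1/v-1/v'=p/q$ implies that
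$$
(q-pv)(q+pv')=q^2\,.
$$
So the pair $(v,v')$ is determined by a divisor of $q^2$, and the claim follows from the divisor bound.

For a finite set $Y\subset\Z$, let $e(Y)$ be the number of pairs $(x,y)\in Y^2$ with $x-y\in\cS$. By the Cauchy--Schwarz inequality and the claim,
$$
e(Y)^2\ \le\ \#Y\sum_{x,x'\in Y}\#\{y\in Y:x-y\in\cS,\ x'-y\in\cS\}\ \le\ \#Y\,\big(e(Y)+\kappa\,(\#Y)^2\big)\,.
$$
Hence $e(Y)\ll_\ve V^\ve(\#Y)^{3/2}$. We apply this twice, writing $N:=\#A$. Taking $Y=A$ gives
\begin{equation}\label{r1}
\#S\ \ll_\ve\ V^\ve N^{3/2}\,.
\end{equation}
Now take $Y=A-A$, which has $2C+1$ elements. For each $s\in S$ fix a representation $s=a-a'$ with $a,a'\in A$. As $a''$ runs through $A$, the pairs $(a-a'',a'-a'')$ are $N$ distinct elements of $Y^2$ with difference $s$. Therefore
\begin{equation}\label{r2}
N\,\#S\ \ll_\ve\ V^\ve C^{3/2}\,.
\end{equation}
On multiplying the square of \eqref{r1} by the cube of \eqref{r2}, we obtain $(\#S)^5\ll_\ve V^{5\ve}C^{9/2}$, as required.
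\end{proof}

The second lemma limits the primes that can occur in the ratios of differences. It rests on the familiar principle that a set of small doubling has no large subset with distinct subset sums.

\begin{lemma}\label{primes}
Let $A\subset\Z$ satisfy $\#A=N\ge2$ and $\#(A-A)\le KN$. Let $d\in\N$ and $H\ge2$. Consider those fractions $d'/d$ with $d'\in A-A$ whose denominator in lowest terms is at most $H$. Let $\cP$ be the set of primes that divide at least one of these denominators. Then
$$
\#\cP\ \ll\ K^2\log N\,\log H\,.
$$
\end{lemma}

\begin{proof}
Each denominator has at most $\log_2H$ prime factors. So we can successively choose $s\ge\#\cP/\log_2H$ of the fractions, say $\rho_1,\dots,\rho_s$, such that the denominator of each $\rho_i$ has a prime factor $p_i$ that divides none of the denominators of $\rho_1,\dots,\rho_{i-1}$.

The subset sums of $\rho_1,\dots,\rho_s$ are distinct. Indeed, suppose that $\sum_i\epsilon_i\rho_i=0$ with $\epsilon_i\in\{0,\pm1\}$ not all zero, and take the largest $i$ with $\epsilon_i\ne0$. Then exactly one term of the sum has negative $p_i$-adic valuation, which is impossible.

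Let $h:=\lceil\log N\rceil$. If $s<h$ we are done. Otherwise, the sums of $h$ distinct numbers $d\rho_i$ are distinct elements of $hA-hA$, and so by Lemma~PR
$$
(s/h)^h\ \le\ \binom sh\ \le\ K^{2h}N\ \le\ (eK^2)^h\,.
$$
Thus $s\le eK^2h$, and the lemma follows.
\end{proof}

Finally, for a finite set $I$ of non-negative integers, let
$$
\langle I\rangle:=\Big\{\sum_{t\in I'}2^t:I'\subseteq I\Big\}
$$
be the set of numbers whose binary digits vanish outside $I$. In this context $[x,y)$ denotes an interval of integers.

\begin{lemma}\label{digits}
If each of $I$ and $I'$ is a union of at most two intervals, then
$$
\#\big(\langle I\rangle\pm\langle I'\rangle\big)\ \le\ 16\cdot2^{\#(I\cup I')}\,.
$$
\end{lemma}

\begin{proof}
The set $I\cup I'$ is a disjoint union of at most four intervals $I_l$. Hence $\langle I\rangle\pm\langle I'\rangle$ is contained in the sum over $l$ of the sets $\langle I_l\rangle\pm\langle I_l\rangle$. Each $\langle I_l\rangle$ is an arithmetic progression, and so $\#(\langle I_l\rangle\pm\langle I_l\rangle)\le2\cdot2^{\#I_l}$.
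\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

The plan is to trim the sets of fractions $b/d$, where $d$ is a difference, until they are pairwise disjoint, and then to apply Theorem~KM. Sieving the numerators by small primes is an idea from \cite{AEM}, developed further in \cite{HM}. Here the primes are selected by the difference set itself and are counted by Lemma~\ref{primes}, while Lemma~\ref{recip} keeps distant scales apart. All implied constants in this subsection are absolute.

\bigskip

\noindent$\bullet$ Step 1: \emph{Listing the differences.} Enumerate the positive differences as $d_1,d_2,\dots$ in such a way that $D_N=\{d_1,\dots,d_{C_N}\}$ for all $N\ge2$. Put $C_1:=0$, and let $N(n)$ be the least $N$ with $C_N\ge n$. Since $N(n)-2\le C_{N(n)-1}\le n-1$ and $C_N\le C_{N-1}+N-1$, we have that
\begin{equation}\label{Nn}
N(n)\le n+1\qquad\text{and}\qquad C_{N(n)}<2n\,.
\end{equation}
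Let
$$
\psi_n:=\frac{1}{2n\,f(n+1)}\,.
$$
If $\|d_n\alpha\|\le\psi_n$, then \eqref{Nn} shows that $\delta_N(\alpha)<1/(C_Nf(N))$ for $N=N(n)$. As $N(n)\to\infty$, it suffices to prove that for almost all $\alpha$
\begin{equation}\label{goal}
\|d_n\alpha\|\le\psi_n\qquad\text{for infinitely many }n\,.
\end{equation}

\bigskip

\noindent$\bullet$ Step 2: \emph{Discarding some indices.} For $k\ge1$ let
$$
X_k:=2^{40^k}\qquad\text{and}\qquad I_k:=\{n\in\N:X_k<n\le X_k^2\}\,.
$$
We work with $k\ge k_0$, where $k_0\ge2$ is a large absolute constant. Call $n\in I_k$ \emph{spoilt} if
$$
d_n=d_m/v\qquad\text{for some }\ m\le X_{k-1}^2=X_k^{1/20}\ \text{ and some integer }\ 1\le v\le X_k^3\,.
$$
Let $I_k^*$ be the set of $n\in I_k$ that are not spoilt.

Let $x\in I_k$. For each $m\le X_k^{1/20}$, apply Lemma~\ref{recip} with $A=\{a_1,\dots,a_{N(x)}\}$, $M=d_m$, $V=X_k^3$ and $\ve=1/300$. By \eqref{Nn}, the number of spoilt $n\in I_k$ with $n\le x$ is
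$$
\ll\ X_k^{1/20}\,X_k^{1/100}\,x^{9/10}\ \le\ x^{24/25}\,.
$$
By partial summation, the reciprocals of the spoilt $n\in I_k$ have a bounded sum. Hence, if $k_0$ is large enough,
\begin{equation}\label{harm}
\sum_{n\in I_k^*}\frac1n\ \ge\ \tfrac12\log X_k\qquad(k\ge k_0)\,.
\end{equation}
Let $\cN:=\bigcup_{k\ge k_0}I_k^*$.

\bigskip

\noindent$\bullet$ Step 3: \emph{Trimming the fractions.} For $m,n\in\N$ let
$$
u(n,m):=\frac{d_n}{\gcd(d_n,d_m)}\,.
$$
This is the denominator of $d_m/d_n$ in lowest terms. For $b\in\Z$ we have that
\begin{equation}\label{common}
b/d_n\in d_m^{-1}\Z\quad\Longleftrightarrow\quad u(n,m)\mid b\,.
\end{equation}
For $n\in I_k^*$, let $\cP_n$ be the set of primes that divide $u(n,m)$ for some $m\le X_k^2$ with $u(n,m)\le X_k^3$. Let $G_n$ be the set of fractions $b/d_n$ with $0\le b<d_n$ such that
\begin{itemize}
\item[(i)] no prime in $\cP_n$ divides $b$;
\item[(ii)] $u(n,m)\nmid b$ whenever $l\ge k_0$, $m\in I_l^*$ and $u(n,m)>X_{\max\{k,l\}}^3$.
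\end{itemize}
We claim that
\begin{equation}\label{size}
\frac{\#G_n}{d_n}\ \gg\ \frac{1}{L_\cA(X_{k+1})}\qquad(n\in I_k^*)\,.
\end{equation}
To see this, put $N:=N(X_k^2)$, and note that $N\le X_{k+1}$ by \eqref{Nn}. Every prime in $\cP_n$ divides $d_n$, and $d_n\le a_N^*$. Thus $\#\cP_n\ll\log a_N^*$. On the other hand, Lemma~\ref{primes} applies with $A=\{a_1,\dots,a_N\}$, $d=d_n$, $H=X_k^3$ and $K=(2C_N+1)/N\le3K_N$. It gives $\#\cP_n\ll(K_N\log X_{k+1})^2$. Taken together, these bounds show that
$$
\log(\#\cP_n+1)\ \ll\ L_\cA(X_{k+1})\,.
$$
By Mertens' theorem, the proportion of the $b$ that satisfy (i) is therefore
$$
\prod_{p\in\cP_n}\Big(1-\frac1p\Big)\ \gg\ \frac{1}{\log(\#\cP_n+1)}\ \gg\ \frac{1}{L_\cA(X_{k+1})}\,.
$$
For each $l\ge k$ there are at most $X_l^2$ indices $m\le X_l^2$. Hence the proportion of the $b$ that fail (ii) is at most
$$
\sum_{l\ge k}\frac{X_l^2}{X_l^3}\ \le\ \frac{2}{X_k}\,.
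$$
Since $L_\cA(X_{k+1})\ll\log X_k$, this proves \eqref{size}, provided that $k_0$ is large enough.

\bigskip

\noindent$\bullet$ Step 4: \emph{The sets $G_n$ are pairwise disjoint.} Let $m\in I_l^*$ and $n\in I_k^*$ be distinct, with $l\le k$. In view of \eqref{common}, there are four cases.
\begin{itemize}
\item[(a)] If $u(n,m)>X_k^3$, then $G_n$ avoids $d_m^{-1}\Z$ by (ii).
\item[(b)] If $1<u(n,m)\le X_k^3$, then the prime factors of $u(n,m)$ lie in $\cP_n$. So $G_n$ avoids $d_m^{-1}\Z$ by (i).
\item[(c)] If $u(n,m)=1$ and $u(m,n)>X_k^3$, then $G_m$ avoids $d_n^{-1}\Z$ by (ii).
\item[(d)] If $u(n,m)=1$ and $u(m,n)\le X_k^3$, then $d_n=d_m/v$ with $1<v=u(m,n)\le X_k^3$. As $n$ is not spoilt, we must have $l=k$. Hence the prime factors of $u(m,n)$ lie in $\cP_m$, and $G_m$ avoids $d_n^{-1}\Z$ by (i).
\end{itemize}
In every case $G_m\cap G_n=\varnothing$.

\bigskip

\noindent$\bullet$ Step 5: \emph{Conclusion.} Conditions (i) and (ii) depend only on $\gcd(b,d_n)$. Hence $G_n$ consists of all the reduced fractions in $[0,1)$ whose denominator lies in a certain set $\cR_n$ of divisors of $d_n$. In particular, $\#G_n=\sum_{r\in\cR_n}\varphi(r)$. By Step~4 the sets $\cR_n$ with $n\in\cN$ are pairwise disjoint, and so we may define
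$$
\Psi(r):=\frac{r\,\psi_n}{d_n}\quad\text{if }r\in\cR_n\text{ for some }n\in\cN\,,\qquad\Psi(r):=0\quad\text{otherwise}.
$$
By \eqref{harm} and \eqref{size},
$$
\sum_{r=1}^\infty\frac{\varphi(r)\Psi(r)}{r}\ =\ \sum_{n\in\cN}\psi_n\,\frac{\#G_n}{d_n}\ \gg\ \sum_{k\ge k_0}\frac{\log X_k}{L_\cA(X_{k+1})\,f(X_{k+1})}\,.
$$
Since $L_\cA$ and $f$ are non-decreasing and $\log X_{k+2}=1600\log X_k$, we have that
$$
\frac{\log X_k}{L_\cA(X_{k+1})\,f(X_{k+1})}\ \gg\ \sum_{X_{k+1}<N\le X_{k+2}}\frac{1}{N\,L_\cA(N)\,f(N)}\,.
$$
Thus \eqref{sum2} implies that Theorem~KM is applicable. For almost every irrational $\alpha$ it provides infinitely many $r$ with $\Psi(r)>0$ such that $|\alpha-b/r|\le\Psi(r)/r$ for some $b\in\Z$. If $r\in\cR_n$, then $r\mid d_n$ and so $\|d_n\alpha\|\le\psi_n$. As each $\cR_n$ is finite, \eqref{goal} follows. \qed

\subsection{Proof of Theorem~\ref{T3}}

The sequence will be a succession of clusters. The differences within a cluster are, for the most part, numbers $Mu/v$ with $uv$ below a given bound, and these overlap as in the example of \S1.1. The clusters are built from shifting sets of binary digits, so that comparatively few differences arise between distinct clusters. Implied constants in this subsection may depend on $L$.

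\bigskip

\noindent$\bullet$ Step 1: \emph{The clusters.} Let $J$ run through the powers of two with $J\ge J_0$, where $J_0$ is a large power of two. We refer to the integers $J\le j<2J$ as the \emph{epoch} $J$. The following parameters depend on the epoch only. Let $R=2^h$ be the largest power of two not exceeding $\min\{L(2^{J-1}),J/20\}$, and let
$$
M:=(2^R)!\qquad\text{and}\qquad w:=\lfloor J^{1/3}\rfloor\,.
$$
We take $J_0$ so large that $w+2w^2\le J/5$ for all $J\ge J_0$. Since $1\le L(N)\ll\log N$, we have that
\begin{equation}\label{R}
R\gg L(2^{J-1})\qquad\text{and}\qquad \ln M\le R\,2^R\ln2\le e^R\le\exp L(2^{J-1})\,.
\end{equation}
For $0\le r<R$, let $\cF_r$ be the set of reduced fractions in $[0,1)$ with denominator $2^r\le v<2^{r+1}$. Then $\#\cF_r\asymp4^r$, and the union of these sets has at most $4^R$ elements.

For $j$ in the epoch $J$, let $\bar j\in[0,w)$ be the residue of $j$ modulo $w$, and put
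$$
s_j:=2w\bar j\,,\qquad S_j:=[s_j,s_j+j)\,,\qquad e_{j,r}:=2j-h-2r\,.
$$
Since $s_j<2w^2$ and $h+2R\le3J/20$, we have that
\begin{equation}\label{inside}
S_i\subseteq[0,e_{j,r})\qquad\text{whenever }J\le i\le j<2J\text{ and }0\le r<R\,.
\end{equation}
Define the sets of rational numbers
$$
P_j:=-\langle S_j\rangle\,,\qquad
Q_j:=\bigcup_{0\le r<R}\Big(\cF_r+\big\langle[0,e_{j,r})\setminus S_j\big\rangle\Big)\,,\qquad
B_j:=P_j\cup Q_j\,.
$$
By \eqref{inside} and the uniqueness of binary expansions,
$$
\cH_j:=Q_j-P_j=\bigcup_{0\le r<R}\Big(\cF_r+\{0,1,\dots,2^{e_{j,r}}-1\}\Big)\,,
$$
and each element of $\cH_j$ has exactly one such representation as a difference. Hence
\begin{equation}\label{H}
\#\cH_j=\sum_{0\le r<R}\#\cF_r\;2^{e_{j,r}}\ \asymp\ 4^j\qquad\text{and}\qquad 2^j\le\#B_j\ll2^j\,.
\end{equation}
If $u/v\in\cH_j$ is in lowest terms and $2^r\le v<2^{r+1}$, then $0\le u/v<2^{e_{j,r}}$. Therefore
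\begin{equation}\label{hyp}
uv\ <\ 2^{2r+2}\,2^{e_{j,r}}\ =\ 4^{j+1}/R\,.
\end{equation}

\bigskip

\noindent$\bullet$ Step 2: \emph{The sequence.} The $j$-th \emph{cluster} is the set
$$
\{M(2\cdot4^j+x):x\in B_j\}\qquad(j\ge J_0)\,,
$$
where $M$ is the parameter of the epoch of $j$. Every denominator occurring in $B_j$ divides $M$, and every $x\in B_j$ satisfies $|x|<4^j$. Thus the cluster consists of integers lying strictly between $M4^j$ and $3M4^j$. As $M$ does not decrease from one epoch to the next, each cluster lies to the left of the following one. Let $\cA$ be the union of all the clusters, listed in increasing order.

Suppose that $a_N$ lies in the $j$-th cluster, where $j>J_0$ belongs to the epoch $J$. The whole of the previous cluster then lies among the first $N$ terms. So, by \eqref{H},
\begin{equation}\label{NC}
N\ge2^{j-1}\ge2^{J-1}\qquad\text{and}\qquad C_N\ge\#\cH_{j-1}-1\gg4^j\,.
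\end{equation}
By \eqref{R} and \eqref{NC} we have that $a_N<3M4^j\le12N^2\exp(\exp L(N))$. This proves \eqref{growth}.

\bigskip

\noindent$\bullet$ Step 3: \emph{Counting the irregular differences.} Let $\Delta_j$ be the set of differences $a_n-a_m>0$ with $a_n$ in the $j$-th cluster. Call $d\in\Delta_j$ \emph{regular} if $d/M\in\cH_j$, and let $\Delta_j'$ be the set of the remaining $d\in\Delta_j$. We claim that for every epoch $J$
\begin{equation}\label{irr}
\sum_{J\le j<2J}4^{-j}\,\#\Delta_j'\ \ll\ 1\,.
\end{equation}
Fix $j$ in the epoch $J$, and suppose that $a_m$ lies in the $i$-th cluster, so that $i\le j$.

By \eqref{H}, the clusters with $i<J$ contribute $\ll2^{j+J}$ differences in total. Similarly, those with $i\le j-w$ contribute $\ll2^{-w}4^j$ in total.

There remain at most $w$ values of $i$. They lie in the epoch $J$ and satisfy $0\le j-i<w$. For such an $i$ the two clusters share the factor $M$, so the number of differences between them is at most $\#(B_j-B_i)$. We estimate the four parts of $B_j-B_i$ in turn.

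The elements of $P_j-P_i$ are integers of absolute value less than $2^{j+2w^2}$. Hence $\#(P_j-P_i)\ll2^{3j/2}$.

Next, both $S_i$ and $S_j$ contain $[2w^2,i)$. So the integer parts of the elements of $Q_i$ and $Q_j$ lie in $\langle T\rangle$, where $T:=[0,2j)\setminus[2w^2,i)$. Since $\#T\le j+w+2w^2$, Lemma~\ref{digits} gives
$$
\#(Q_j-Q_i)\ \le\ 4^{2R}\cdot16\cdot2^{j+w+2w^2}\ \ll\ 2^{3j/2}\,.
$$

It remains to consider $Q_j-P_i$ and $P_j-Q_i$. If $i=j$, these sets are $\pm\cH_j$ and they give rise only to regular differences. So suppose that $0<j-i<w$. Then $\bar i\ne\bar j$, and so $2w\le|s_i-s_j|<2w^2$. Thus the intervals $S_i$ and $S_j$ overlap, their left endpoints differ by at least $2w$, and their right endpoints differ by at least $w$ in the same direction. Consequently
$$
\#(S_j\setminus S_i)\ge w\qquad\text{and}\qquad\#(S_i\setminus S_j)\ge w\,.
$$
Let $(x,y)$ be either $(i,j)$ or $(j,i)$. Since $e_{x,r}\le e_{j,r}$, we have that
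$$
Q_x-P_y\ \subseteq\ \bigcup_{0\le r<R}\Big(\cF_r+\big\langle[0,e_{j,r})\setminus S_x\big\rangle+\langle S_y\rangle\Big)\,.
$$
By \eqref{inside}, the union of the two sets of digits on the right has $e_{j,r}-\#(S_x\setminus S_y)\le e_{j,r}-w$ elements. So Lemma~\ref{digits} and \eqref{H} give
$$
\#(Q_x-P_y)\ \le\ 16\cdot2^{-w}\sum_{0\le r<R}\#\cF_r\;2^{e_{j,r}}\ \ll\ 2^{-w}4^j\,.
$$

Collecting these estimates, we find that
$$
4^{-j}\,\#\Delta_j'\ \ll\ 2^{J-j}+w\,2^{-w}+w\,2^{-j/2}\,.
$$
As $w=\lfloor J^{1/3}\rfloor$, summing over $J\le j<2J$ proves \eqref{irr}.

\bigskip

\noindent$\bullet$ Step 4: \emph{The measure of an epoch.} For $\eta>0$ let
$$
E_J(\eta):=\bigcup_{J\le j<2J}\ \bigcup_{d\in\Delta_j}\big\{\alpha\in[0,1]:\|d\alpha\|<\eta\,4^{-j}\big\}\,.
$$
By \eqref{irr}, the differences that are not regular contribute $\ll\eta$ to the measure of this set. Now let $d=Mu/v\in\Delta_j$ be regular, with $u/v$ in lowest terms. If $\|d\alpha\|<\eta4^{-j}$, then by \eqref{hyp}
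$$
\|uM\alpha\|\ \le\ v\,\|d\alpha\|\ <\ \frac{4\eta}{Ru}\qquad\text{and}\qquad1\le u\le4^{2J}\,.
$$
The crux is that this condition involves neither $v$ nor $j$. Hence the regular differences of the whole epoch contribute at most $\sum_{u\le4^{2J}}8\eta/(Ru)\ll\eta J/R$. Since $R\le J$, it follows from \eqref{R} that
\begin{equation}\label{epoch}
\lambda\big(E_J(\eta)\big)\ \ll\ \frac{\eta\,J}{L(2^{J-1})}\,.
\end{equation}

\bigskip

\noindent$\bullet$ Step 5: \emph{Conclusion.} Let $f$ be non-decreasing and satisfy \eqref{sum3}. Let $\alpha\in W(\cA,f)$ be irrational. Then for infinitely many $N$ there is some $d\in D_N$ with $\|d\alpha\|<1/(C_Nf(N))$. The right hand side tends to zero, so infinitely many distinct $d$ occur.

Write such a $d$ as $a_n-a_m$ with $m<n\le N$, and let $a_n$ lie in the $j$-th cluster, where $j$ belongs to the epoch $J$. Each $\Delta_j$ is finite, so infinitely many $j$ occur. For $j>J_0$, applying \eqref{NC} to $n$ gives
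$$
C_Nf(N)\ \ge\ C_nf(n)\ \gg\ 4^jf(2^{J-1})\,.
$$
Thus there is a constant $c>0$, independent of $\alpha$, such that $\alpha\in E_J\big(c/f(2^{J-1})\big)$ for infinitely many $J$. By \eqref{epoch} and the monotonicity of $L$ and $f$,
$$
\lambda\Big(E_J\big(c/f(2^{J-1})\big)\Big)\ \ll\ \frac{J}{L(2^{J-1})\,f(2^{J-1})}\ \ll\ \sum_{2^{J/2}<N\le2^{J-1}}\frac{1}{N\,L(N)\,f(N)}\,.
$$
As $J$ runs through the powers of two, the ranges of summation are disjoint. By \eqref{sum3} and the convergence Borel--Cantelli Lemma, we conclude that $\lambda(W(\cA,f))=0$. \qed

\subsection{Proof of Proposition~\ref{P1}}

\noindent$\bullet$ Step 1: (A) $\Longrightarrow$ (B). \ If $L_\cA(N)\ll L(N)$, then (A) implies \eqref{sum2} and Theorem~\ref{T2} applies.

\medskip

\noindent$\bullet$ Step 2: (B) $\Longrightarrow$ (C). \ For an increasing sequence satisfying \eqref{growth} we have that
$$
L_\cA(N)\ \le\ \log\log a_N\ \ll\ \log\log N+L(N)\ \ll\ L(N)\,.
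$$

\noindent$\bullet$ Step 3: (C) $\Longrightarrow$ (D). \ This is trivial.

\medskip

\noindent$\bullet$ Step 4: (D) $\Longrightarrow$ (A). \ If (A) fails, then the sequence given by Theorem~\ref{T3} violates (D). \qed

\section{Examples of applications}

We close by writing out the explicit rates that follow from our results. In each case we apply the theorems to all positive rational multiples of $f$.

\subsection{The gain from additive structure: unrestricted growth}

The function $f(N)=\log\log N\,\log\log\log N$ satisfies \eqref{sum1}. So for \emph{every} sequence of distinct positive integers and almost all $\alpha$,
$$
\liminf_{N\to\infty}\ C_N\,\log\log N\,\log\log\log N\ \delta_N(\alpha)=0\,.
$$
This improves Theorem~AEM and answers the question of Hauke-Treuer $\&$ Munsch affirmatively. On the other hand, Theorem~\ref{T3} with $L(N)=\log N$ provides a strictly increasing sequence such that, for almost all $\alpha$ and every $\ve>0$,
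$$
\lim_{N\to\infty}\ C_N\,\log\log N\,(\log\log\log N)^{1+\ve}\ \delta_N(\alpha)=\infty\,.
$$
In particular, no positive power of $\log N$ can be gained in general, even for increasing sequences.

\subsection{The gain from small size: polynomial growth and small doubling}

Suppose that, for some fixed $A>0$, either $a_N\ll N^A$ or $C_N\ll N(\log N)^A$. In both cases $L_\cA(N)\ll\log\log N$. So by Theorem~\ref{T2}, for almost all $\alpha$
\begin{equation}\label{poly}
\liminf_{N\to\infty}\ C_N\,\log N\,\log\log\log N\ \delta_N(\alpha)=0\,.
\end{equation}

In the case of polynomial growth, \eqref{poly} is already covered by Remark~\ref{slow}. What is new is that it is sharp. Given $\theta>0$, apply Theorem~\ref{T3} with $L(N)=\log(\theta\log N)$. This provides a strictly increasing sequence with $a_N\ll N^{2+\theta}$ such that, for almost all $\alpha$ and every $\ve>0$,
$$
\lim_{N\to\infty}\ C_N\,\log N\,(\log\log\log N)^{1+\ve}\ \delta_N(\alpha)=\infty\,.
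$$
The sum in \eqref{first} diverges for $f(N)=\log N\,(\log\log\log N)^{1+\ve}$. Thus the Khintchine type law suggested by \eqref{first} fails for minimal gaps, even for sequences that grow barely faster than the squares.

In the case of small doubling, \eqref{poly} places no restriction on growth. To illustrate this, let $q_i:=2^{2^i-1}$ and write each $n\in\N$ uniquely as $n=\sum_{i\ge0}n_iq_i$ with $0\le n_i<2^{2^i}$. Take any positive integers $g_i$ with $g_{i+1}\ge2^{2^i}g_i$, and let
$$
a_n:=\sum_{i\ge0}n_i\,g_i\,.
$$
This sequence is strictly increasing. If $q_I\le N<q_{I+1}$, then its first $N$ terms lie in a generalised arithmetic progression of rank $I+1$ and size at most $2N$. Hence $C_N\le2^{I+2}N\ll N\log N$, and \eqref{poly} holds. The $g_i$ may grow as fast as we please, in which case Remark~\ref{slow} gives nothing. Here \eqref{poly} improves on Theorem~AEM by more than a factor of $\log N$.

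\end{document}
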